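\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maxinv}{maxinv}

\begin{document}
\title{Functorial embedded resolution via contact sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Abramovich--Temkin--W{\l}odarczyk and McQuillan that, in characteristic 0, a canonical weighted blowing up strictly improves the singularities of an embedded variety. The center is obtained by one extremal choice among iterated derivatives of the equations. A single comparison then gives uniqueness of the center, and semicontinuity, functoriality and decrease of the invariant.
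\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of result}
Fix a field $k$ of characteristic $0$. A \emph{pair} $X\subset Y$ consists of a smooth Deligne--Mumford stack $Y$ of finite type over $k$, for instance a smooth variety, and a reduced closed substack $X$ of pure codimension $c$. A \emph{morphism of pairs} is a smooth morphism $Y_1\to Y$ with $X_1=X\times_YY_1$.

Let $x_1,\dots,x_r$ be part of a regular system of parameters at a point $p\in X$, in an \'etale chart of $Y$, and let $a_1\le\dots\le a_r$ be positive rational numbers. The center $J=(x_1^{a_1},\dots,x_r^{a_r})$ is \emph{admissible} at $p$ if $\cI_{X,p}$ lies in the ideal generated by the monomials $x^\alpha$ with $\sum\alpha_i/a_i\ge1$. We shall see that among admissible centers there is a largest sequence
$$\inv_p(X)=(a_1,\dots,a_r).$$
The order is lexicographic, and a proper initial segment of a sequence counts as larger than the sequence. We write $\maxinv(X)$ for the largest value on $X$. This is the invariant of \cite{ATW}. Its agreement with the recursive definition given there is reproved in Section~\ref{Sec:recursion}.

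Our purpose is to give a simpler proof of \cite[Theorem 1.1.1]{ATW}, a strengthening of Hironaka's theorem \cite{Hironaka} in the setting of stacks, which was also found by McQuillan \cite{McQuillan}.

\begin{theorem}\label{Th:main}
Each pair $X\subset Y$ with $X$ singular has a canonical center $J$, supported on the locus where $\inv_p(X)=\maxinv(X)$. Let $Y'\to Y$ be the weighted blowing up of the associated reduced center $\bar J$, let $X'$ be the proper transform of $X$, and put $F_{er}(X\subset Y)=(X'\subset Y')$.
\begin{enumerate}
\item The stack $Y'$ is smooth, $X'\subset Y'$ is a pair, and $\maxinv(X')<\maxinv(X)$.
\item The center and $F_{er}$ are functorial for surjective morphisms of pairs.
\item Finitely many applications of $F_{er}$ produce a pair $X_n\subset Y_n$ with $X_n$ smooth.
\item The stabilized functor $F_{er}^{\circ\infty}(X\subset Y)=(X_n\subset Y_n)$ is functorial for all morphisms of pairs.
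\end{enumerate}
\end{theorem}

Principalization of ideals is proved at the same time, see Theorem~\ref{Th:principalization}.

\subsection{Bounding the invariant from both sides}
An admissible center bounds the invariant from below. Upper bounds come from identities
$$x_i=\theta_1\cdots\theta_mf,\qquad f\in\cI_X,$$
in which the $\theta_\nu$ are derivations satisfying a linear relation of weights. We call parameters given by such identities a \emph{contact sequence}. The proof has three steps.
\begin{itemize}
\item A contact sequence bounds the invariant at \emph{every} point of its domain, and the bound can be attained only where all the $x_i$ vanish (Proposition~\ref{Prop:comparison}).
\item The contact sequence giving the best bound at $p$ is admissible, so the upper and lower bounds meet (Proposition~\ref{Prop:existence}).
\item The identities persist on the blowing up: it is enough to multiply each of their terms by a power of the exceptional equation (Theorem~\ref{Th:drop}). There the transforms of the $x_i$ have no common zero, so the invariant drops.
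\end{itemize}

\subsection{Earlier proofs}
The invariant goes back to the classical algorithms, notably that of Bierstone and Milman \cite{BM}. In \cite{ATW} it is studied by induction on dimension, using maximal contact and coefficient ideals. W{\l}odarczyk \cite{Wlodarczyk} recast these tools in terms of Rees algebras and proved the decrease of the invariant on a smooth scheme $B$ with a $\GG_m$-action; see also the account in \cite[\S2]{ABQTW}. Temkin \cite{Temkin} simplified the construction of the center and extended it to regular schemes with enough derivations.

The closest work, and the most elementary proof we know of, is that of Brais \cite{Brais}, which develops the polyhedral approach of Schober \cite{Schober} and Abramovich--Quek--Schober \cite{AQS}. It already dispenses with coefficient ideals. It builds the center one parameter at a time, minimizing over the Taylor coefficients at each stage and carrying along auxiliary admissible centers. Globalization, functoriality and the behavior of the invariant on $B$ are then established as further results.

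We borrow several ideas. The characterization of the center as the unique maximal admissible one is \cite[Theorem 5.3.1]{ATW}. Centers are treated as filtrations in \cite{QR,Wlodarczyk,Brais}, and the presentation of the blowing up through $B$ is from \cite{Wlodarczyk,QR}. The formula $\partial^{\alpha-e_h}f$ for a new parameter is that of Brais's Method~1. The first two lemmas of Section~\ref{Sec:basic} refine lemmas in \cite[\S5.2]{ATW}. Lifting a derivation after multiplying it by a power of the exceptional equation is a form of Giraud's lemma; see \cite[Lemma 6.5.2]{ABTW} and \cite[\S2]{ABQTW}.

\subsection{Tools and methods}
The simplification comes from treating the identities themselves as the basic object, with no requirement of admissibility or of vanishing at a given point. This has two effects. First, the recursive construction of the center is replaced by one extremal choice, justified by the same well-ordering that makes the algorithm terminate. Second, maximality, uniqueness, semicontinuity, functoriality and the decrease of the invariant need no separate arguments. They are Proposition~\ref{Prop:comparison}, applied at $p$, near $p$, on a smooth scheme over $Y$, and on $B$.

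We use the Leibniz rule, Krull's intersection theorem, and standard facts about smooth morphisms and quotient stacks. We use no coefficient ideals, restriction to hypersurfaces, induction on dimension, completions, or limits of torus orbits, and we quote no result from resolution theory. The proof occupies Sections~\ref{Sec:centers}--\ref{Sec:principalization}.

\section{Centers}\label{Sec:centers}

\subsection{Parameters and weights}
All schemes and stacks are of finite type over $k$, ideals are coherent, and derivations are $k$-linear. Functions $x=(x_1,\dots,x_r)$ on a smooth scheme $U$ are \emph{independent} if their differentials are linearly independent at every point, that is, if $x\colon U\to\bA^r$ is smooth. We use the same word for germs.

Let $p\in U$ be any point and $\fm\subset\cO_p$ the maximal ideal. In characteristic $0$ the map $\fm/\fm^2\to\Omega_U\otimes k(p)$ is injective. Hence elements of $\fm$ are independent exactly when they are part of a regular system of parameters $x_1,\dots,x_n$. Moreover, such a system has \emph{dual derivations} $\partial_1,\dots,\partial_n$ of $\cO_p$, with $\partial_ix_j=\delta_{ij}$.

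A \emph{weight} of length $r\ge0$ is a sequence $w=(w_1\ge\dots\ge w_r)$ of positive rational numbers. We put $w_j=0$ for $j>r$ and order weights lexicographically. The \emph{invariant} of $w$ is $(1/w_1,\dots,1/w_r)$. Thus \emph{a smaller weight has a larger invariant}.

\subsection{Centers and admissibility}
For independent functions $x$ and a weight $w$ of the same length, let $J(x,w)$ be the decreasing filtration by the ideals
$$J_t(x,w)=(x^\alpha\mid w\cdot\alpha\ge t),\qquad t\in\QQ.$$
It satisfies $J_tJ_{t'}\subset J_{t+t'}$. Away from $V(x)$ it is \emph{trivial}, meaning that every $J_t$ is the unit ideal.

A \emph{center at $p$} is a filtration $J=J(x,w)$ of $\cO_p$ with all $x_i\in\fm$, and $x$ is called a \emph{presentation} of $J$. For $t>0$ we have $J_t\subset\fm$, and the image of $J_t$ in $\fm/\fm^2$ has dimension $\#\{j\mid w_j\ge t\}$. So $J$ determines its weight. A \emph{center of weight $w$} on a smooth stack is a filtration by ideals which \'etale locally is either trivial or of the form $J(x,w)$. Its \emph{support} is $V(J_1)$.

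A center is \emph{admissible} for an ideal $\cI$ if $\cI\subset J_1$. In the notation of the introduction and of \cite{ATW}, the center $J(x,w)$ is $(x_1^{1/w_1},\dots,x_r^{1/w_r})$, and $J_t$ consists of the functions whose monomial valuation is at least $t$.

\subsection{Basic properties}\label{Sec:basic}
We say that a derivation has \emph{level $l$} with respect to $x$ if it kills every $x_j$ with $j<l$. It then has all lower levels too, and every derivation has level $1$.

\begin{lemma}\label{Lem:derivation}
If $J=J(x,w)$ and $\theta$ has level $l$, then $\theta(J_t)\subset J_{t-w_l}$ for all $t$.
\end{lemma}

\begin{proof}
We have $\theta(gx^\alpha)=\theta(g)x^\alpha+g\sum_{j\ge l}\alpha_jx^{\alpha-e_j}\theta(x_j)$, and $w_j\le w_l$ for $j\ge l$.
\end{proof}

\begin{lemma}\label{Lem:exchange}
Let $J=J(y,u)$ be a center at $p$. Suppose that $z\in J_t$, where $t>0$ and $t\ge u_i$, and that $y_1,\dots,y_{i-1},z$ are independent. Then $t=u_i$, and $J$ has a presentation beginning with $y_1,\dots,y_{i-1},z$.
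\end{lemma}

\begin{proof}
Write
$$z=\sum_{u_j\ge t}c_jy_j+g,$$
where $g$ lies in the ideal generated by the monomials of weight $\ge t$ in those $y_j$ with $u_j<t$. These monomials have degree at least $2$, so $g\in\fm^2$. By independence, some $c_j$ with $j\ge i$ is a unit. Then $t\le u_j\le u_i\le t$, so all these numbers are equal, and after interchanging $y_i$ and $y_j$ we may assume $j=i$.

Replacing $y_i$ by $z$ gives an independent sequence $y'$. We have $z\in J_{u_i}(y,u)$, and solving the displayed equation for $y_i$ gives $y_i\in J_{u_i}(y',u)$. As both filtrations are multiplicative, each contains the other.
\end{proof}

For the next lemma, extend the presentation of a center $J=J(x,w)$ at $p$ to a regular system of parameters $x_1,\dots,x_n$, and choose dual derivations. For $\beta\in\NN^n$, let $\partial^\beta$ denote any composition in which $\partial_j$ occurs $\beta_j$ times.

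\begin{lemma}\label{Lem:Taylor}
If $f\in\cO_p$ is not in $J_1$, there is $\alpha\in\NN^n$ with $w\cdot\alpha<1$ such that $\partial^\alpha f$ is a unit, while $\partial^{\alpha-e_h}f\in\fm$ whenever $\alpha_h>0$. This holds for every order of composition.
\end{lemma}

\begin{proof}
By Krull's theorem there is a largest $N$ with $f\in J_1+\fm^N$. Write $f=g+P$, where $g\in J_1$ and $P=\sum c_\gamma x^\gamma$ is a sum over the $\gamma$ with $|\gamma|=N$ and $w\cdot\gamma<1$. By the choice of $N$, some $c_\alpha$ is a unit.

Since $\partial_j$ has level $j$, Lemma~\ref{Lem:derivation} shows that $\partial^\alpha g$ and $\partial^{\alpha-e_h}g$ lie in $J_{1-w\cdot\alpha}\subset\fm$. The Leibniz rule gives $\partial^{\alpha-e_h}P\in\fm$ and $\partial^\alpha P\equiv\alpha!\,c_\alpha\pmod\fm$. Finally, $\alpha!$ is invertible in characteristic $0$.
\end{proof}

\section{Weighted blowings up}\label{Sec:blowup}

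\subsection{The construction}
Let $J$ be a center on a smooth Deligne--Mumford stack $Y$, with support $Z$ and weight $w$ of length $r>0$. Let $\ell$ be the positive rational number for which the $d_i=\ell w_i$ are integers with greatest common divisor $1$. The \emph{reduced center} $\bar J=(x_1^{1/d_1},\dots,x_r^{1/d_r})$ is the rescaled filtration $\bar J_m=J_{m/\ell}$. Put
$$B=\Spec_Y\bigoplus_{m\in\ZZ}\bar J_m\,s^{-m},$$
where the algebra is a subalgebra of $\cO_Y[s,s^{-1}]$, graded by $m$. Let $B_+\subset B$ be the complement of the common zeros of the sections of positive degree. The \emph{weighted blowing up} of $\bar J$ is
$$Y'=[B_+/\GG_m]\longrightarrow Y.$$
Its formation commutes with smooth base change.

\subsection{Local equations}\label{Sec:local}
Suppose $J=J(x,w)$ on a scheme $U$, and put $x_i'=s^{-d_i}x_i$. If $U=\bA^r$, the algebra above has as a basis the $x^\alpha s^{-m}$ with $d\cdot\alpha\ge m$. It is therefore the polynomial ring $k[s,x_1',\dots,x_r']$. In general it is obtained from this ring by base change along the smooth morphism $x\colon U\to\bA^r$. Consequently
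\begin{equation}\label{Eq:B}
B\text{ is smooth},\qquad s,x_1',\dots,x_r'\text{ are independent},\qquad B_+=B\smallsetminus V(x').
\end{equation}

Where $x_i'\ne0$, the stabilizers of the $\GG_m$-action lie in $\mu_{d_i}$. Thus $Y'$ is a smooth Deligne--Mumford stack, of the same dimension as $Y$. The equation $s=0$ defines a Cartier divisor $E\subset Y'$. Since $B_+\smallsetminus V(s)=(Y\smallsetminus Z)\times\GG_m$, we have $Y'\smallsetminus E=Y\smallsetminus Z$.

The equality $s=(s^{1-d_i}x_i)/x_i'$ shows that discarding the terms of negative degree does not change $B_+$. So $Y'$ is the stack-theoretic projective spectrum of the finitely generated algebra $\bigoplus_{m\ge0}\bar J_m$. This is the proper modification defined in \cite[\S3]{ATW}.

\subsection{Transforms}\label{Sec:transforms}
Suppose that $J$ is admissible for $\cI$ and that $\ell$ is an integer. Then $s^{-\ell}f$ is regular on $B$ for every $f\in\cI$. These functions generate a homogeneous ideal, which descends to the \emph{weak transform} $\cI'$ on $Y'$. It satisfies $\cI\cO_{Y'}=\cO(-\ell E)\cdot\cI'$.

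The \emph{proper transform} $X'$ of $X=V(\cI)$ is the schematic closure of $X\smallsetminus Z$ in $Y'$. As $\cI'$ vanishes on $X\smallsetminus Z$, we have $\cI'\subset\cI_{X'}$. Both transforms commute with smooth base change.

\section{Contact sequences}

\subsection{Definition and finiteness}
Let $\cI$ be an ideal on a smooth scheme $U$.

\begin{definition}
A \emph{contact sequence} for $\cI$ on $U$ consists of independent functions $x=(x_1,\dots,x_r)$ and a weight $w$ of length $r$, such that for every $i\le r$ we can write
\begin{equation}\label{Eq:contact}
x_i=\theta_1\cdots\theta_mf,\qquad w_i+w_{l_1}+\dots+w_{l_m}=1.
\end{equation}
Here $m\ge0$, $f$ is a section of $\cI$, and $\theta_\nu$ is a derivation of level $l_\nu\le i$ with respect to $x$. All of these may depend on $i$.

A contact sequence \emph{at $p$} is the germ of a contact sequence with all $x_i(p)=0$. A contact sequence is \emph{admissible} if $\cI\subset J_1(x,w)$.
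\end{definition}

Condition \eqref{Eq:contact} involves only the first $i$ functions and weights, so initial segments of contact sequences are contact sequences. For $i=1$ it says that $w_1=1/(m+1)$ and that $x_1$ is an $m$-th derivative of a section of $\cI$, as in the classical definition of maximal contact.

\begin{lemma}\label{Lem:wellorder}
For each $n$, there is no infinite strictly increasing chain among the weights of all contact sequences of length $\le n$. Equivalently, their invariants form a well-ordered set.
\end{lemma}

\begin{proof}
Fix $w_1,\dots,w_{i-1}$. By \eqref{Eq:contact}, either $w_i=0$ or $w_i=(1-\sum_{j<i}\beta_jw_j)/\beta_i$ with $\beta_j\in\NN$ and $\beta_i>0$. The numerator takes only finitely many positive values, so the possible $w_i$ contain no infinite strictly increasing sequence. Hence along an increasing chain of weights the first entry becomes constant, then the second, and so on up to the $n$-th.
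\end{proof}

\subsection{A contact sequence bounds all admissible centers}

\begin{proposition}\label{Prop:comparison}
Let $(x,w)$ be a contact sequence for $\cI$ on $U$. Let $q$ be any point of $U$, and let $J$ be a center at $q$, of weight $u$, admissible for $\cI$. Then $u\ge w$. If $u=w$, then all $x_i$ vanish at $q$ and $J=J(x,w)_q$.
\end{proposition}

\begin{proof}
Assume $u\le w$. We show by induction on $i\le r$ that $J$ has a presentation $y$ with $y_j=x_j$ and $u_j=w_j$ for all $j\le i$.

Suppose this holds for $i-1$. Then $u_i\le w_i$. Each $\theta_\nu$ in \eqref{Eq:contact} has level $l_\nu\le i$ with respect to $y$ as well. By Lemma~\ref{Lem:derivation}, it lowers the filtration $J$ by at most $u_{l_\nu}\le w_{l_\nu}$. Since $f\in J_1$, we get
$$x_i=\theta_1\cdots\theta_mf\ \in\ J_{1-w_{l_1}-\dots-w_{l_m}}=J_{w_i}.$$
Lemma~\ref{Lem:exchange}, with $z=x_i$ and $t=w_i$, completes the inductive step.

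Now $u$ and $w$ agree in the first $r$ places, so $u\le w$ forces $u=w$. Thus $x$ is a presentation of $J$.
\end{proof}

\subsection{The best contact sequence is admissible}

\begin{proposition}\label{Prop:existence}
Let $p\in V(\cI)$. Among the contact sequences for $\cI$ at $p$ there is one of largest weight, and it is admissible at $p$.
\end{proposition}

\begin{proof}
The empty sequence is a contact sequence, and all lengths are at most $n=\dim\cO_p$. So Lemma~\ref{Lem:wellorder} provides a sequence $(x,w)$ of largest weight. Suppose some $f\in\cI_p$ is not in $J_1(x,w)$. Take $\partial_1,\dots,\partial_n$ and $\alpha$ as in Lemma~\ref{Lem:Taylor}. Since $f\in\fm$, we have $\alpha\ne0$.

The function
$$\phi(t)=\sum_{j=1}^n\alpha_j\max(w_j,t)$$
is continuous and piecewise linear over $\QQ$, with $\phi(0)<1\le\phi(1)$. Choose a rational $t>0$ with $\phi(t)=1$. As $\phi(t)>\phi(0)$, there is an index $h$ with $\alpha_h>0$ and $w_h<t$. Let $i\le h$ be the first index with $w_i<t$, and put
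$$z=\partial^{\alpha-e_h}f,\qquad \tilde x=(x_1,\dots,x_{i-1},z),\qquad \tilde w=(w_1,\dots,w_{i-1},t).$$
Then $\tilde w$ is a weight and $\tilde w>w$.

By Lemma~\ref{Lem:Taylor}, $z\in\fm$ and $\partial_hz$ is a unit. Since $\partial_h$ kills $x_1,\dots,x_{i-1}$, the sequence $\tilde x$ is independent. With respect to $\tilde x$ the derivation $\partial_j$ has level $\min(j,i)$, and $\tilde w_{\min(j,i)}=\max(w_j,t)$. So the equation $\phi(t)=1$ is exactly the relation of weights that \eqref{Eq:contact} requires of $z$. Hence $(\tilde x,\tilde w)$ is a contact sequence at $p$, contradicting the choice of $w$.
\end{proof}

\section{Invariants and maximal centers}

\subsection{The invariant at a point}
Let $\cI$ be an ideal on a smooth scheme $Y$, and let $p\in V(\cI)$. Proposition~\ref{Prop:existence} gives an admissible contact sequence at $p$. Only finitely many germs and identities are involved, and $\cI$ is coherent. So we obtain an admissible contact sequence $(x,w)$ on an affine neighborhood $U$ of $p$, with $p\in V(x)$. Note that $V(x)\subset V(\cI)$.

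\begin{theorem}\label{Th:invariant}
The following hold for any such $(x,w)$.
\begin{enumerate}
\item The least weight of an admissible center at $p$ is $w$, and $J(x,w)_p$ is the only admissible center of this weight. We call it the \emph{maximal center} of $\cI$ at $p$, and put $\inv_p(\cI)=(1/w_1,\dots,1/w_r)$.
\item For $q\in U\cap V(\cI)$ we have $\inv_q(\cI)\le\inv_p(\cI)$, with equality exactly when $q\in V(x)$. In that case the maximal center at $q$ is $J(x,w)_q$.
\item If $g\colon Y_1\to Y$ is smooth and $g(p_1)=p$, then the maximal center of $\cI\cO_{Y_1}$ at $p_1$ is the pullback of that of $\cI$ at $p$. In particular $\inv_{p_1}(\cI\cO_{Y_1})=\inv_p(\cI)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Proposition~\ref{Prop:comparison} at $p$. For (2), apply that proposition to the maximal center at $q$. This gives the inequality and shows that equality forces $q\in V(x)$. If $q\in V(x)$, then (1) applies at $q$.

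For (3), the injection $g^*\Omega_Y\to\Omega_{Y_1}$ is locally split. So $g^*x$ is independent, and near $p_1$ each derivation $\theta$ has a lift $\tilde\theta$ with $\tilde\theta\circ g^*=g^*\circ\theta$. Levels and the identities \eqref{Eq:contact} are preserved. Thus $(g^*x,w)$ is an admissible contact sequence at $p_1$, and (1) applies.
\end{proof}

The argument for (3) also works for an extension of the ground field, so one may equally use geometric points. For a pair we have $\inv_p(X)=\inv_p(\cI_X)$.

\subsection{The global center}
Now let $Y$ be a smooth Deligne--Mumford stack and $\cI\ne\cO_Y$. By Theorem~\ref{Th:invariant}(3), the invariant is well defined on $|V(\cI)|$ and can be computed on any smooth chart. By (2) and quasicompactness it attains a maximum, $\maxinv(\cI)$, on a closed subset $Z$. We regard $\maxinv(\cO_Y)$ as smaller than all invariants.

\begin{proposition}\label{Prop:global}
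There is a unique center $J$ on $Y$ which is trivial outside $Z$ and is the maximal center of $\cI$ at each point of $Z$. For a smooth morphism $Y_1\to Y$, the pullback of $J$ is the corresponding center of $\cI\cO_{Y_1}$ if the image meets $Z$, and is trivial otherwise.
\end{proposition}

\begin{proof}
Suppose first that $Y$ is a scheme. For $p\in Z$ choose $U$ and $(x,w)$ as above. By Theorem~\ref{Th:invariant}(2) we have $Z\cap U=V(x)$, and $J(x,w)$ has the prescribed stalk at every point of $U$. Ideals are determined by their stalks, so these filtrations glue with each other and with the trivial filtration on $Y\smallsetminus Z$. The assertion about pullbacks follows from Theorem~\ref{Th:invariant}(3). In particular the construction commutes with \'etale coverings, so it descends to stacks, where the assertion about pullbacks can be checked on charts.
\end{proof}

We call $J$ \emph{the center of $\cI$}. It is admissible for $\cI$. If $\cI$ is nowhere zero then $r>0$, and \eqref{Eq:contact} for $i=1$ shows that $\ell=d_1/w_1$ is an integer. So Section~\ref{Sec:blowup} applies.

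\subsection{Detecting singularities}

\begin{lemma}\label{Lem:smooth}
Let $X\subset Y$ be a pair of codimension $c$. Then $\inv_p(X)$ is the sequence $(1,\dots,1)$ of length $c$ if $X$ is smooth at $p$, and is larger otherwise.
\end{lemma}

\begin{proof}
We may assume that $Y$ is a scheme. If $X$ is smooth at $p$, then $\cI_{X,p}=(x_1,\dots,x_c)$ for independent $x_i$. With weight $(1,\dots,1)$ these form an admissible contact sequence, with $m=0$ in \eqref{Eq:contact}.

In general, let $(x,w)$ be an admissible contact sequence at $p$. By \eqref{Eq:contact} we have $w_i\le1$, and $w_i=1$ implies $x_i\in\cI_{X,p}$. So either $w$ is smaller than the sequence $(1,\dots,1)$ of length $c$, or $\cI_{X,p}$ contains the prime ideal $(x_1,\dots,x_c)$. In the second case the two ideals are equal, as both have height $c$, and $X$ is smooth at $p$.
\end{proof}

\section{Principalization and resolution}\label{Sec:principalization}

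\subsection{The principalization theorem}
For a nowhere zero ideal $\cI\ne\cO_Y$ with center $J$, let $F_{pr}(\cI)$ be the weak transform $\cI'$ on the blowing up $Y'$ of $\bar J$.

\begin{theorem}\label{Th:principalization}
We have $\maxinv(\cI')<\maxinv(\cI)$, and finitely many applications of $F_{pr}$ produce the unit ideal. The operation $F_{pr}$ is functorial for smooth surjective morphisms, and its stabilization is functorial for all smooth morphisms.
\end{theorem}

\subsection{The invariant drops}

\begin{theorem}\label{Th:drop}
In this situation, every ideal $\cK\supset\cI'$ on $Y'$ satisfies $\maxinv(\cK)<\maxinv(\cI)$.
\end{theorem}

\begin{proof}
A center admissible for an ideal is admissible for any smaller ideal. So it suffices to show that $\inv_q(\cI')<\maxinv(\cI)$ for every $q\in V(\cI')$. Over $Y\smallsetminus Z$ nothing has changed, and this holds by the definition of $Z$.

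Near a point of $Z$ we may replace $Y$ by an affine scheme $U$ carrying an admissible contact sequence $(x,w)$ with $J=J(x,w)$. By Theorem~\ref{Th:invariant}(3) we may compute on the smooth cover $B_+\to Y'$. We claim that \emph{$(x',w)$ is a contact sequence for the ideal $s^{-\ell}\cI\cO_B$ on $B$}.

The functions $x'$ are independent by \eqref{Eq:B}. Given a derivation $\theta$ on $U$ of level $l\le r$, extend it to $\cO_U[s,s^{-1}]$ by $\theta(s)=0$, and put
$$\theta'=s^{d_l}\theta.$$
Lemma~\ref{Lem:derivation} gives $\theta(\bar J_m)\subset\bar J_{m-d_l}$, so $\theta'$ is a derivation of $\cO_B$. It kills $s$ and the $x_j$ with $j<l$, so it has level $l$ with respect to $x'$. Multiplying the relation of weights in \eqref{Eq:contact} by $\ell$ gives $d_i+d_{l_1}+\dots+d_{l_m}=\ell$. Therefore
$$\theta_1'\cdots\theta_m'(s^{-\ell}f)=s^{d_{l_1}+\dots+d_{l_m}-\ell}\,\theta_1\cdots\theta_mf=s^{-d_i}x_i=x_i',$$
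which proves the claim.

At each point $q\in B_+$ some $x_i'$ is nonzero. By Proposition~\ref{Prop:comparison}, every center at $q$ admissible for $s^{-\ell}\cI\cO_B$ has weight strictly larger than $w$. Its invariant is thus strictly smaller than $\maxinv(\cI)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:principalization}]
The inequality is Theorem~\ref{Th:drop}. The ideal $\cI'$ is nowhere zero because $Y'\smallsetminus E$ is dense. Since $\dim Y'=\dim Y$, the process stops by Lemma~\ref{Lem:wellorder}.

Let $Y_1\to Y$ be smooth. If its image meets $Z$, as it does when the morphism is surjective, then Proposition~\ref{Prop:global} shows that the first step for $Y_1$ is the pullback of the first step for $Y$. Otherwise that step pulls back to an isomorphism. In both cases $Y_1\times_YY'\to Y'$ is smooth. By induction on the number of steps, the sequence for $Y_1$ is the pullback of the sequence for $Y$, with the steps whose center becomes trivial omitted.
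\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main}]
As $X$ is singular, $c>0$ and $\cI_X$ is nowhere zero. Let $J$ be the center of $\cI_X$. By Lemma~\ref{Lem:smooth} its support $Z$ lies in the singular locus of $X$, which is nowhere dense in $X$ since $X$ is reduced. Hence $X'\to X$ is birational, and $X'$ is reduced of pure codimension $c$ in the smooth stack $Y'$. The ideal $\cI_{X'}$ contains the weak transform of $\cI_X$, so Theorem~\ref{Th:drop} gives (1).

The step can be repeated as long as the proper transform is singular. By Lemma~\ref{Lem:wellorder} this happens only finitely often, which gives (3).

For (2) and (4), the last paragraph of the preceding proof applies with proper transforms in place of weak transforms. The stopping rule is compatible with morphisms of pairs: if the image of $Y_1$ meets $Z$ then $X_1$ is singular, and if $X$ is smooth then so is $X_1$.
\end{proof}

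\section{Two examples}
In both examples we work at the origin and suppress nonzero constant factors, which can be absorbed in $f$.

\subsection{A plane curve}
Take $f=x^5+x^3y^3+y^e$ with $e\ge7$, as in \cite[\S7]{ATW}. Then $\partial_x^4f=x$ and $\partial_x^3\partial_y^2f=y$, where $\partial_x$ has level $1$ and $\partial_y$ has level $2$. The relations $5w_1=1$ and $3w_1+3w_2=1$ make $(x,y)$ a contact sequence of weight $(1/5,2/15)$. For $e\ge8$ it is admissible, so the invariant is $(5,15/2)$.

For $e=7$ the monomial $y^7$ has weight $14/15<1$. The proof of Proposition~\ref{Prop:existence} then takes $\alpha=(0,7)$ and $t=1/7$, and replaces the second identity by $\partial_y^6f=y$. The new weight $(1/5,1/7)$ is admissible, so the invariant is $(5,7)$.

\subsection{The Whitney umbrella}
For $f=x^2-y^2z$ we have
$$\partial_xf=x,\qquad\partial_y\partial_zf=y,\qquad\partial_y^2f=z,$$
where $\partial_y$ and $\partial_z$ have level $2$. This is an admissible contact sequence of weight $(1/2,1/3,1/3)$. So the invariant is $(2,3,3)$ at the origin and smaller elsewhere.

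Here $\ell=6$ and $d=(3,2,2)$. On $B$ the equation becomes ${x'}^2-{y'}^2z'$ and satisfies the same three identities. The original singularity reappears only along $x'=y'=z'=0$, which is the locus removed in passing to $B_+$. The remaining singular points have invariant $(2,2)$.

\section{Further comments}

\subsection{The recursive definition of the invariant}\label{Sec:recursion}
We check that our invariant and center are those defined recursively in \cite[\S5.1]{ATW}. Nothing above depends on this.

Let $\cI$ have order $a$ at $p$, with $0<a<\infty$, and let $\cD^{\le j}\cI$ be the ideal generated by the derivatives of $\cI$ of order at most $j$. Choose a parameter $x_1\in\cD^{\le a-1}\cI$ at $p$, and put
$$H=V(x_1),\qquad C=\sum_{\sum(a-j)b_j\ge a!}\ \prod_{j=0}^{a-1}(\cD^{\le j}\cI)^{b_j}.$$
The recursion in \cite{ATW} assigns the empty sequence to the zero ideal, as we do. For $\cI$ as above it is given by the following statement.

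\begin{proposition}
We have $\inv_p(\cI)=\big(a,\ \inv_p(C|_H)/(a-1)!\big)$. The maximal center of $\cI$ is presented by $x_1$ followed by any lift of a presentation of the maximal center of $C|_H$.
\end{proposition}

\begin{proof}
Call a center \emph{special} if its first weight is $1/a$ and it has a presentation beginning with $x_1$. If $J$ is admissible and its first weight is at most $1/a$, then Lemma~\ref{Lem:derivation} gives
\begin{equation}\label{Eq:D}
\cD^{\le j}\cI\subset J_{1-j/a}.
\end{equation}
In particular $x_1\in J_{1/a}$, so $J$ is special by Lemma~\ref{Lem:exchange}. As $\cI_p\subset\fm^a$, this applies to the maximal center of $\cI$.

A special center $J=J(x,w)$ restricts to a center $J^H$ on $H$, of weight $(w_2,w_3,\dots)$. We claim that
$$\cI_p\subset J_1\quad\Longleftrightarrow\quad C_p|_H\subset J^H_{(a-1)!}.$$
The forward implication follows from \eqref{Eq:D}. Conversely, let $f\in\cI_p$ lie outside $J_1$, and take $\alpha$ as in Lemma~\ref{Lem:Taylor}. Then $j=\alpha_1<a$. Put $g=(\partial_1^jf)|_H$. The derivations $\partial_2,\dots,\partial_n$ restrict to $H$, and applying $\partial^{\alpha-je_1}$ to $g$ gives a unit. So $g\notin J^H_{1-j/a}$ by Lemma~\ref{Lem:derivation}. The graded ring of $J^H$ is a polynomial ring over a regular local ring, by Section~\ref{Sec:local}, hence a domain. Therefore $g^{a!/(a-j)}\notin J^H_{(a-1)!}$. This element lies in $C_p|_H$, which proves the claim.

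Finally, $C_p\subset\fm^{a!}$, so all weights of the maximal center of $C|_H$ are at most $1/a!$. After multiplying them by $(a-1)!$, any lift of its presentation, preceded by $x_1$, defines a special center. By the claim, this center is admissible for $\cI$ and has the least weight among special admissible centers. It is thus the maximal center of $\cI$.
\end{proof}

\begin{thebibliography}{ABQTW26}

\bibitem[ABQTW26]{ABQTW}
D.~Abramovich, A.~Belotto da Silva, M.~H. Quek, M.~Temkin, and J.~W{\l}odarczyk, \emph{Logarithmic resolution of singularities in characteristic 0 using weighted blow-ups}, Pure Appl. Math. Q. \textbf{22} (2026), no.~2, 391--415; arXiv:2503.13341.

\bibitem[ABTW25]{ABTW}
D.~Abramovich, A.~Belotto da Silva, M.~Temkin, and J.~W{\l}odarczyk, \emph{Principalization on logarithmically foliated orbifolds}, arXiv:2503.00926.

\bibitem[AQS25]{AQS}
D.~Abramovich, M.~H. Quek, and B.~Schober, \emph{Torus actions, weighted blow-ups, and desingularization of plane curves}, arXiv:2507.01232.

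\bibitem[ATW24]{ATW}
D.~Abramovich, M.~Temkin, and J.~W{\l}odarczyk, \emph{Functorial embedded resolution via weighted blowings up}, Algebra Number Theory \textbf{18} (2024), no.~8, 1557--1587; arXiv:1906.07106.

\bibitem[BM97]{BM}
E.~Bierstone and P.~D. Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. \textbf{128} (1997), 207--302.

\bibitem[Bra25]{Brais}
M.~J.-L. Brais, \emph{Streamlining resolution of singularities with weighted blow-ups}, arXiv:2512.01859.

\bibitem[Hir64]{Hironaka}
H.~Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero. I, II}, Ann. of Math. (2) \textbf{79} (1964), 109--203, 205--326.

\bibitem[McQ20]{McQuillan}
M.~McQuillan, \emph{Very functorial, very fast, and very easy resolution of singularities} (in collaboration with G.~Marzo), Geom. Funct. Anal. \textbf{30} (2020), 858--909; arXiv:1906.06745.

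\bibitem[QR22]{QR}
M.~H. Quek and D.~Rydh, \emph{Weighted blow-ups}, draft, 2022.

\bibitem[Sch14]{Schober}
B.~Schober, \emph{A polyhedral approach to the invariant of Bierstone and Milman}, arXiv:1410.6543.

\bibitem[Tem25]{Temkin}
M.~Temkin, \emph{Dream resolution and principalization I: enough derivations}, arXiv:2503.18205.

\bibitem[W{\l}o22]{Wlodarczyk}
J.~W{\l}odarczyk, \emph{Functorial resolution by torus actions}, arXiv:2203.03090.

\end{thebibliography}

\end{document}
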